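\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Sharp decay on affine buildings]{Sharp decay estimates for the Schr\"odinger equation on affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

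\begin{document}

\begin{abstract}
We prove dispersive estimates for the Schr\"odinger, wave and Klein--Gordon equations on affine buildings of reduced type and arbitrary rank, extending the known results on homogeneous trees. In every type the decay is at least $|t|^{-3/2}$, which gives Strichartz estimates in the same range as on trees. For the graph Laplacian in the classical types we determine the exact rate. In type $\widetilde A_n$, a scalar Fourier factorization of the symbol reduces the problem to counting sign changes of trigonometric polynomials. The rate is $|t|^{-n}$ for even $n$ and $|t|^{-n-1/2}$ for odd $n$, in contrast with the rate $|t|^{-n(n+2)/2}$ on the corresponding symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}
On a Riemannian manifold, the Schr\"odinger equation reads
\begin{equation}\label{equ-continuous}
    i\partial_tu+\Delta u=\Phi .
\end{equation}
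On $\R^d$ its propagator decays like $|t|^{-d/2}$, and this is the source of the Strichartz estimates, see Keel and Tao \cite{KT98}. Negative curvature changes the behaviour for large time. On hyperbolic spaces the rate is $|t|^{-3/2}$ in every dimension, see Anker and Pierfelice \cite{AP09} and Ionescu and Staffilani \cite{IS09}. Anker et al.\ \cite{AMPVZ23} treated noncompact symmetric spaces of any rank $n$. They obtained the rate $|t|^{-D/2}$, where $D=n+2|R^+|$ is the pseudo-dimension and $R^+$ is the set of positive reduced roots.

These spaces have discrete counterparts. On the lattice $\Z^d$ the rate is $|t|^{-d/3}$, by Stefanov and Kevrekidis \cite{SK05}. On homogeneous trees it is $|t|^{-3/2}$, by Jamal Eddine \cite{JE12}, and Anker, Palmirotta and Sire \cite{APS24} extended this to fractional powers of the Laplacian. The discrete counterparts of higher rank symmetric spaces are the affine buildings, such as the Bruhat--Tits building of $\mathrm{PGL}_{n+1}(\mathbb Q_p)$. Their spherical analysis is due to Macdonald \cite{M71}, Cartwright \cite{C01} and Parkinson \cite{P06a,P06b}. Random walks on buildings are well understood, and the local limit theorem again has the exponent $D/2$, see \cite{P07,AST25}. A multitemporal wave equation with discrete time was introduced in \cite{ART23}, and the Kunze--Stein phenomenon was studied in \cite{Pa26}. To our knowledge, no dispersive estimate for the Schr\"odinger equation has been proved on an irreducible building of rank at least two.

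Let $X$ be an irreducible, locally finite, thick and regular affine building whose root system $R$ is reduced and has rank $n$. No group action is assumed. Let $V$ be the set of special vertices, $P^+$ the set of dominant coweights and $\lambda_1,\dots,\lambda_n$ the fundamental coweights. For $\lambda\in P^+$, let $V_\lambda(x)$ be the set of special vertices at vector distance $\lambda$ from $x$, and put
\[
S_\lambda f(x)=\sum_{y\in V_\lambda(x)}f(y),\qquad
\chi(\lambda)=\prod_{\alpha\in R^+}q_\alpha^{\langle\lambda,\alpha\rangle},
\]
where the integers $q_\alpha\ge2$ are the thickness parameters. The cardinality $N_\lambda$ of $V_\lambda(x)$ is comparable to $\chi(\lambda)$. Two special vertices span an edge exactly when their vector distance is minuscule, so the graph Laplacian on $V$ is
\[
\Delta f(x)=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr)=\sum_{\lambda_i\text{ minuscule}}(S_{\lambda_i}-N_{\lambda_i})f(x).
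\]
More generally, we call $L=a_0+\sum_{i=1}^na_iS_{\lambda_i}$ a \emph{nearest-neighbour operator} if it is self-adjoint and not a scalar.

The difficulty in higher rank is the following. On a symmetric space the phase has a single critical point, at the bottom of the spectrum. On a building it is a trigonometric polynomial in $n$ variables, with further critical points that may be degenerate or non-isolated, and these govern the decay. On $\Z^d$, Chen \cite{Ch26}, You and Zhan \cite{YZ26} and Cheng \cite{Cg26} separated the variables in such integrals by means of an auxiliary scalar Fourier variable. In type $\widetilde A_n$ we use a variable of this kind to factor the symbol itself. The critical point equations then become orthogonality relations for a theta weight on the circle.

We study the Cauchy problem
\begin{equation}\label{equ-main}
    \left\{
    \begin{aligned}
        & i\partial_tu(x,t)+F(L)u(x,t)=\Phi(x,t),\\
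        & u(x,0)=f(x),
    \end{aligned}
    \right.
\end{equation}
for $x\in V$ and $t\in\R$. Throughout, $F$ is real and smooth near the spectrum of $L$, and $F'$ does not vanish on the spectrum. The Schr\"odinger equation corresponds to $L=-\Delta$ and $F(s)=-s$. The fundamental solution depends only on the vector distance, and we write
\[
K_t(\lambda)=\bigl(e^{itF(L)}\delta_y\bigr)(x),\qquad y\in V_\lambda(x).
\]
Our first result gives the exact rate in all classical types.

\begin{theorem}\label{thm-main}
Let $L=-\Delta$, and let $X$ and $\beta$ be as in the table.
\begin{center}\small
\begin{tabular}{@{}llll@{}}\toprule
Type & Rank & $\beta$ & $D/2$\\\midrule
$\widetilde A_n$ & $n$ odd & $n+\frac12$ & $n(n+2)/2$\\
 & $n$ even & $n$ & $n(n+2)/2$\\\addlinespace
$\widetilde B_n$ & $n\ge3$ & $\lceil n^2/2\rceil+n/2$ & $n(2n+1)/2$\\\addlinespace
$\widetilde C_n$ & $n\ge2$ & $3$ & $n(2n+1)/2$\\\addlinespace
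$\widetilde D_n$ & $n\ge4$ & $\frac12\lceil n(2n-1)/3\rceil$ & $n(2n-1)/2$\\\bottomrule
\end{tabular}
\end{center}
There are $C,M>0$ such that
\begin{equation}\label{eq-kernel}
|K_t(\lambda)|\le C(1+|t|)^{-\beta}(1+|\lambda|)^M\chi(\lambda)^{-1/2},\qquad t\in\R,\ \lambda\in P^+ .
\end{equation}
For all $2<r,\tilde r\le\infty$,
\begin{equation}\label{eq-disp}
\norm{e^{itF(L)}}_{\ell^{\tilde r'}(V)\to\ell^r(V)}\le C_{r,\tilde r}(1+|t|)^{-\beta},\qquad t\in\R .
\end{equation}
Conversely, this norm is at least $c|t|^{-\beta}$ for all sufficiently large $|t|$, with $c>0$.
\end{theorem}

The second result covers every reduced type, including the exceptional ones, and arbitrary coefficients.

\begin{theorem}\label{thm-all}
For every $X$ and every nearest-neighbour operator $L$, the estimates \eqref{eq-kernel} and \eqref{eq-disp} hold with $\beta=3/2$.
\end{theorem}

We call $(p,r)$ admissible if $2\le p\le\infty$ and $2<r\le\infty$, or if $(p,r)=(\infty,2)$.

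\begin{corollary}\label{cor-str}
In the setting of Theorem \ref{thm-all}, the solution of \eqref{equ-main} satisfies
\[
\norm u_{L^p(\R;\ell^r)}\lesssim\norm f_{\ell^2}+\norm\Phi_{L^{\tilde p'}(\R;\ell^{\tilde r'})}
\]
for all admissible pairs $(p,r)$ and $(\tilde p,\tilde r)$.
\end{corollary}

\begin{remark}
The exponent $\beta$ does not depend on the thickness. For trees it equals $D/2=3/2$, in agreement with \cite{JE12,APS24}. In every other case of the table $\beta<D/2$, so the analogue of the result of \cite{AMPVZ23} is false there. In type $\widetilde C_n$ the decay does not improve with the rank at all.
\end{remark}

\begin{remark}
The spectrum of $-\Delta$ lies in $(0,\infty)$, by non-amenability. Hence we may take $F(s)=\sqrt{s+m^2}$ with $m\ge0$, or $F(s)=s^\alpha$ with $\alpha>0$. The proofs of the upper bounds allow an extra factor that is a smooth function of $L$, so they apply to the wave, Klein--Gordon and fractional equations.
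\end{remark}

\begin{remark}
We do not determine the exact exponents in the five exceptional types, and we do not treat the non-reduced root systems $BC_n$.
\end{remark}

In Section \ref{sec-red} we rewrite the kernel as an oscillatory integral over a compact Lie group. Section \ref{sec-A} contains the factorization and the upper bound in type $\widetilde A_n$. Section \ref{sec-other} deals with the other classical types and proves Theorem \ref{thm-all}. The lower bounds are in Section \ref{sec-sharp}. The \hyperref[sec-app]{Appendix} states the results from spherical analysis that we use and contains two auxiliary lemmas.

\section{Reduction to the dual group}\label{sec-red}
Let $P$ be the coweight lattice and $W$ the Weyl group. Let $G$ be the compact simply connected Lie group with weight lattice $P$ and roots $R^\vee$, so that $\dim G=D$. Its maximal torus is $T=\operatorname{Hom}(P,\mathbb S^1)$, with Lie algebra $\ft$. For $u=\exp\theta\in T$ we write $u^\mu=e^{i\langle\mu,\theta\rangle}$. An \emph{invariant polynomial} is a $W$-invariant trigonometric polynomial on $T$. We also regard it as a class function on $G$.

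Each $S_\lambda$ has a symbol, which is an invariant polynomial (Appendix \ref{ssec-setting}). Let $h$ be the symbol of $L$. It is real, and the spectrum of $L$ is the interval $h(G)$. Put
\[
I(t,a)=\int_Ge^{itF(h(g))}a(g)\dd g .
\]
By \eqref{eq-inversion},
\begin{equation}\label{eq-rep}
K_t(\lambda)=\chi(\lambda)^{-1/2}\,I\bigl(t,\overline{Q_\lambda}/\varpi\bigr),
\end{equation}
where $\varpi$ is a positive invariant polynomial and $Q_\lambda$ is the Macdonald polynomial \eqref{eq-Q}. In the classical types we shall prove that, for some $k$ and all smooth class functions $a$,
\begin{equation}\label{eq-goal}
|I(t,a)|\lesssim|t|^{-\beta}\norm a_{C^k(G)},\qquad|t|\ge1 .
\end{equation}

\begin{lemma}\label{lem-reduction}
The estimate \eqref{eq-goal} implies \eqref{eq-kernel}, and \eqref{eq-kernel} implies \eqref{eq-disp}. If \eqref{eq-disp} holds with $\beta>1$, then the conclusion of Corollary \ref{cor-str} holds.
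\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq-rep} and \eqref{eq-Qbound}, with the trivial bound for $|t|\le1$.

For the second, the inclusions between $\ell^r$ spaces allow us to assume $r=\tilde r$. We have $\norm{S_\lambda}_{\ell^1\to\ell^\infty}=1$, and $\norm{S_\lambda}_{\ell^2\to\ell^2}\lesssim(1+|\lambda|)^{|R^+|}\chi(\lambda)^{1/2}$ by \eqref{eq-symbol} and \eqref{eq-Qbound}. By interpolation,
\[
\norm{e^{itF(L)}}_{\ell^{r'}\to\ell^r}\le\sum_\lambda|K_t(\lambda)|\norm{S_\lambda}_{\ell^{r'}\to\ell^r}
\lesssim(1+|t|)^{-\beta}\sum_\lambda(1+|\lambda|)^{M+|R^+|}\chi(\lambda)^{\frac1r-\frac12}.
\]
The series converges, because $r>2$ and $\chi(\lambda)\ge e^{c|\lambda|}$.

If $\beta>1$, convolution with $(1+|t|)^{-\beta}$ maps $L^{\tilde p'}(\R)$ to $L^p(\R)$ whenever $p,\tilde p\ge2$. For $r,\tilde r>2$ this bounds the Duhamel integral, and also the same integral taken over all of $\R$. The $TT^*$ argument then gives the homogeneous estimate and its dual. These two estimates, unitarity and Minkowski's inequality give the cases that involve the pair $(\infty,2)$.
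\end{proof}

We say that $g\in G$ \emph{has exponent} $\beta$ if \eqref{eq-goal} holds for all smooth $a$ supported near $g$. This property is invariant under conjugation. By a partition of unity, \eqref{eq-goal} holds if every $g\in T$ has exponent $\beta$. Points at which $h|_T$ is not critical have every exponent. Since $F'\ne0$, the functions $F\circ h$ and $h$ have the same critical points, with proportional Hessians. Since $F$ is arbitrary, we may replace $h$ by any non-constant affine function of $h$.

Let $g\in T$ be a critical point of $h|_T$, and let $B$ be the Hessian of $h|_T$ at $g$. Let $\fz$ be the Lie algebra of the centralizer of $g$, so that
\[
\dim\fz=n+\#\{\alpha\in R:\ g^{\alpha^\vee}=1\}.
\]
The map $(Y,H)\mapsto e^Yge^He^{-Y}$, with $Y\in\fz^\perp$ and $H\in\fz$, is a chart near $g$. In this chart $h$ equals $\varphi_g(H)=h(ge^H)$, which does not depend on $Y$ and is invariant under the centralizer. The gradient of $\varphi_g$ at $0$ is fixed by $T$, so it lies in $\ft$ and therefore vanishes. The Hessian of $\varphi_g$ at $0$ is an invariant form that extends $B$. It is thus the orthogonal sum of a form on the centre of $\fz$ and of multiples of the Killing forms of the simple ideals.

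We call $g$ a \emph{Morse--Bott point of codimension $\rho$} if, near $g$, the critical set of $h$ is a submanifold of codimension $\rho$ and the Hessian at $g$ has rank $\rho$. The preceding description and Lemma \ref{lem-osc}(a) give the following.

\begin{lemma}\label{lem-hess}
Let $g$, $B$ and $\fz$ be as above.
\begin{enumerate}
\item If $B$ has corank $\iota$, and $B$ is not identically zero on $\ft\cap\mathfrak s$ for any simple ideal $\mathfrak s$ of $\fz$, then $g$ has exponent $(\dim\fz-\iota)/2$.
\item If $B$ is nondegenerate, then $g$ is a Morse--Bott point of codimension $\dim\fz$, and it has exponent $(\dim\fz)/2$.
\end{enumerate}
\end{lemma}

\section{Upper bounds in type \texorpdfstring{$\widetilde A_n$}{A}}\label{sec-A}
Put $N=n+1$. Here $G=SU(N)$, all $q_\alpha$ have the same value $q$, and every $\lambda_k$ is minuscule, with $\chi(\lambda_k)=q^{k(N-k)}$. By \eqref{eq-minuscule} we may take
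\[
h(\theta)=\sum_{k=0}^Nq^{k(N-k)/2}\,e_k(e^{i\theta_1},\dots,e^{i\theta_N}),\qquad\sum_j\theta_j\in2\pi\Z,
\]
where $e_k$ is the $k$th elementary symmetric polynomial. We have to prove \eqref{eq-goal} with $2\beta=2N-1$ for even $N$ and $2\beta=2N-2$ for odd $N$.

\subsection{Factorization of the symbol}
For $a\in\R$ and $\theta\in\R^N$, set
\[
\sigma_a(s)=\sin\frac{s-a}2,\qquad\tilde\sigma_a(s)=\cos\frac{s-a}2,\qquad Z_\theta=\prod_{j=1}^N\sigma_{\theta_j}.
\]

\begin{lemma}\label{lem-factor}
There is a positive, even, $2\pi$-periodic analytic function $\omega$ with the following property. Let $\vartheta=\omega$ for even $N$ and $\vartheta=\sigma_0\omega$ for odd $N$, and define $\Lambda(f)=\int_0^{2\pi}f\vartheta\dd s$. Then on each hyperplane $\sum_j\theta_j=2\pi l$, $l\in\Z$,
\[
h(\theta)=(-1)^l\,2^Nq^{N^2/8}\,\Lambda(Z_\theta).
\]
\end{lemma}

\begin{proof}
Adding $2\pi$ to one $\theta_j$ changes the sign of $Z_\theta$, so we may assume $l=0$. Let $\gamma$ be the centred Gaussian density with variance $\log q$. Then
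\[
q^{k(N-k)/2}=q^{N^2/8}\int_\R e^{-i(k-N/2)s}\gamma(s)\dd s,\qquad
\sum_{k=0}^Ne_k\,e^{-i(k-N/2)s}=2^N\prod_{j=1}^N\tilde\sigma_{\theta_j}(s).
\]
Replacing $s$ by $s-\pi$, we get $h(\theta)=2^Nq^{N^2/8}\int_\R Z_\theta(s)\gamma(s-\pi)\dd s$. Since $Z_\theta(s+2\pi)=(-1)^NZ_\theta(s)$, the formula holds with
\[
\vartheta(s)=\sum_{j\in\Z}(-1)^{Nj}\gamma(s-\pi+2\pi j).
\]
For even $N$ this function is positive, even and periodic. For odd $N$, Poisson summation and Jacobi's product formula give
\begin{align*}
\vartheta(s)&=\frac1\pi\sum_{k\ge0}(-1)^kq^{-(k+1/2)^2/2}\sin\bigl((k+\tfrac12)s\bigr)\\
&=\frac{q^{-1/8}}\pi\,\sin\frac s2\,\prod_{j\ge1}(1-q^{-j})(1-2q^{-j}\cos s+q^{-2j}).\qedhere
\end{align*}
\end{proof}

From now on we work with $\Lambda(Z_\theta)$ in place of $h$.

\subsection{Critical points}
Let $\cT_m$ be the space of real functions spanned by $e^{iks}$ with $k=-\frac m2,-\frac m2+1,\dots,\frac m2$, and let $\cT_{-1}=\{0\}$. Then $\dim\cT_m=m+1$, $\cT_{m-2}\subset\cT_m$ and $\sigma_a\cT_{m-1}\subset\cT_m$. A nonzero element of $\cT_m$ has at most $m$ zeros modulo $2\pi$, counted with multiplicity. If it has $m$ zeros $a_1,\dots,a_m$, it is a multiple of $\prod_b\sigma_{a_b}$.

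We write $O(f)\subset\R/2\pi\Z$ for the set of zeros of $f$ of odd order. The next lemma is the classical argument that locates the nodes of Gauss and Szeg\H o quadrature formulas, see for example \cite{JNT89}.

\begin{lemma}\label{lem-sign}
Let $k\ge1$, and let $f\ne0$ be real analytic with $f(s+2\pi)=(-1)^kf(s)$. If $\int_0^{2\pi}f\psi\dd s=0$ for all $\psi\in\cT_{k-2}$, then $|O(f)|\ge k$.
\end{lemma}

\begin{proof}
We have $|O(f)|\equiv k\pmod2$. If $|O(f)|\le k-2$, then $\psi=\prod_{a\in O(f)}\sigma_a$ belongs to $\cT_{k-2}$ and $f\psi$ does not change sign. This is a contradiction.
\end{proof}

Fix $g\in T$, with distinct eigenvalues $e^{ia_1},\dots,e^{ia_p}$ of multiplicities $m_1,\dots,m_p$. We choose $\theta$ so that $\theta_j=a_b$ for every $j$ in the $b$th block. Then $\dim\fz=\sum_bm_b^2-1$, and the simple ideals of $\fz$ are the $\mathfrak{su}(m_b)$ with $m_b\ge2$. Put
\[
Z=Z_\theta,\qquad E=\prod_{b=1}^p\sigma_{a_b}^{m_b-1},\qquad\Pi_b=\prod_{c\ne b}\sigma_{a_c},\qquad Z_{ij}=\frac Z{\sigma_{\theta_i}\sigma_{\theta_j}}\quad(i\ne j).
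\]
The addition formulas give, for $i\ne j$,
\begin{equation}\label{eq-der}
\begin{gathered}
\partial_iZ-\partial_jZ=-\tfrac12\sin\tfrac{\theta_i-\theta_j}2\,Z_{ij},\qquad
\partial_j^2Z=-\tfrac14Z,\\
\partial_i\partial_jZ=\tfrac14\cos\tfrac{\theta_i-\theta_j}2\,Z_{ij}-\tfrac14Z,
\end{gathered}
\end{equation}
where the derivatives are taken in $\theta$.

\begin{proposition}\label{prop-crit}
The point $g$ is critical if and only if $\Lambda(E\,\cT_{p-2})=0$. In that case:
\begin{enumerate}
\item if $N$ is even, all $m_b$ are even, and if $N$ is odd, exactly one $m_b$ is odd;
\item $|O(E\vartheta)|=p$, and $a_b\in O(E\vartheta)$ whenever $m_b$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq-der}, $g$ is critical if and only if $\Lambda(Z_{ij})=0$ whenever $i$ and $j$ lie in different blocks. These $Z_{ij}$ are the functions $E\prod_{e\ne b,c}\sigma_{a_e}$ with $b\ne c$. They span $E\,\cT_{p-2}$: taking $b=1$ and $c=2,\dots,p$ gives, up to scalars, the Lagrange basis of $\cT_{p-2}$ at $a_2,\dots,a_p$.

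If $g$ is critical, Lemma \ref{lem-sign} gives $|O(E\vartheta)|\ge p$. Let $A=\{a_b:m_b\text{ even}\}$. For even $N$ we have $O(E\vartheta)=A$, so $|A|=p$. For odd $N$, the set $O(E\vartheta)$ is the symmetric difference of $A$ and $\{0\}$. At least one $m_b$ is odd, so $|A|\le p-1$. This forces $|A|=p-1$ and $0\notin A$.
\end{proof}

\subsection{Second and third derivatives}
Let $g$ be critical. For $m_b\ge2$ define $\mu_b=\Lambda(Z/\sigma_{a_b}^2)$. By \eqref{eq-der}, the Hessian on $\ft=\{v\in\R^N:\sum_jv_j=0\}$ is
\begin{equation}\label{eq-B}
B(v)=\frac14\sum_{b:\,m_b\ge2}\mu_b\Bigl[\Bigl(\sum_{j\in b}v_j\Bigr)^2-\sum_{j\in b}v_j^2\Bigr].
\end{equation}
The form in brackets has eigenvalues $m_b-1$ and $-1$, so it is nondegenerate on $\R^{m_b}$.

\begin{lemma}\label{lem-mu}
If $m_b$ is even, then $\mu_b\ne0$. If $m_b\ge3$ and $\mu_b=0$, then $\nu_b=\Lambda(\tilde\sigma_{a_b}Z/\sigma_{a_b}^3)$ is nonzero.
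\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{a_b}$ and $\tilde\sigma=\tilde\sigma_{a_b}$. Evaluation at $a_b$ and a count of dimensions show that
\[
\cT_{p-1}=\sigma\cT_{p-2}\oplus\R\,\Pi_b,\qquad\cT_p=\sigma\cT_{p-1}\oplus\R\,\tilde\sigma\Pi_b .
\]
Suppose that $\mu_b=0$. Since $Z/\sigma^2=(E/\sigma)\Pi_b$, the functional $\Lambda$ vanishes on $(E/\sigma)\cT_{p-1}$. Hence $|O(E\vartheta/\sigma)|\ge p+1$, by Lemma \ref{lem-sign}. If $m_b$ is even, Proposition \ref{prop-crit}(2) shows that this set has $p-1$ elements, a contradiction.

Suppose in addition that $m_b\ge3$ and $\nu_b=0$. Since $Z/\sigma^3=(E/\sigma^2)\Pi_b$, the functional $\Lambda$ vanishes on $(E/\sigma^2)\cT_p$. Hence $|O(E\vartheta/\sigma^2)|\ge p+2$. But this set equals $O(E\vartheta)$, which has $p$ elements.
\end{proof}

\begin{proposition}\label{prop-A}
In type $\widetilde A_n$, the estimate \eqref{eq-goal} holds with $\beta$ as in Theorem \ref{thm-main}.
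\end{proposition}

\begin{proof}
By Proposition \ref{prop-crit} and Lemma \ref{lem-mu}, every critical point falls into one of four cases.

\smallskip
\underline{$\bullet$ All multiplicities equal two.}
Then $N$ is even, $Z=E^2$ and $\mu_b=\int_0^{2\pi}(E/\sigma_{a_b})^2\omega\dd s>0$. If $v_b,v_b'$ are the two coordinates of the $b$th block, then
\[
B(v)=\frac18\sum_b\mu_b\bigl[(v_b+v_b')^2-(v_b-v_b')^2\bigr].
\]
The constraint defining $\ft$ involves only the sums $v_b+v_b'$, in which $B$ is positive definite. So $B$ is nondegenerate on $\ft$, and $\dim\fz=2N-1=2\beta$.

\smallskip
\underline{$\bullet$ One multiplicity equals one.}
Then $N$ is odd and all other multiplicities are even. The $N-1$ entries of $v$ in the even blocks are free coordinates on $\ft$, so $B$ is nondegenerate by \eqref{eq-B}. Moreover
\[
\dim\fz=\sum_{m_b\text{ even}}m_b^2\ge2(N-1)=2\beta .
\]

\smallskip
\underline{$\bullet$ All $m_b\ge2$, some $m_b\ge3$, and all $\mu_b\ne0$.}
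The form \eqref{eq-B} is nondegenerate on $\R^N$, so it has corank at most one on $\ft$. It is definite on the traceless vectors of each block. Lemma \ref{lem-hess}(1) applies, and
\[
\dim\fz-1=2N-2+\sum_bm_b(m_b-2)\ge2N+1>2\beta .
\]

\smallskip
\underline{$\bullet$ One block has odd size $m=m_b\ge3$ and $\mu_b=0$.}
Then $N$ is odd, and the other blocks are even, with $\mu_c\ne0$. By \eqref{eq-B}, the kernel of $B$ consists of the traceless vectors supported in the $b$th block. Hence the Hessian of $\varphi_g$ has kernel $\mathfrak{su}(m)$, and its rank is $\sum_{c\ne b}m_c^2\ge2(N-m)$.

Let $v$ be in the kernel of $B$, and put $\tau_j=\tan(v_j/2)$. With $\sigma,\tilde\sigma$ as in Lemma \ref{lem-mu},
\[
\prod_{j\in b}\sigma_{a_b+v_j}=\prod_{j\in b}\cos\frac{v_j}2\ \sum_{k=0}^m(-1)^ke_k(\tau)\,\sigma^{m-k}\tilde\sigma^k .
\]
Since $\sum_jv_j=0$, both $e_1(\tau)$ and $e_3(\tau)$ equal $\frac1{24}\sum_jv_j^3+O(|v|^5)$. The terms with even $k$ are even in $v$. Using $\sigma^2+\tilde\sigma^2=1$, we find that the cubic term of $\Lambda(Z_{\theta+v})$ is $-\frac{\nu_b}{24}\sum_jv_j^3$.

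By invariance and Lemma \ref{lem-mu}, the cubic term of $\varphi_g$ on $\mathfrak{su}(m)$ is a nonzero multiple of $\tr A^3$, where $H=iA$ and $A$ is Hermitian and traceless. At a critical point of this cubic, $A^2$ is a scalar. Since $m$ is odd and $\tr A=0$, this forces $A=0$. By Lemma \ref{lem-osc}(b), the point $g$ has exponent
\[
N-m+\frac{m^2-1}3=N-1+\frac{(m-1)(m-2)}3>\beta .
\]

In the first three cases Lemma \ref{lem-hess} shows that $g$ has exponent $\beta$. So every point of $T$ has exponent $\beta$.
\end{proof}

\section{Upper bounds in the remaining types}\label{sec-other}
In types $\widetilde B_n$, $\widetilde C_n$ and $\widetilde D_n$ we use the standard coordinates $\theta=(\theta_1,\dots,\theta_n)$ on $\ft$. The symbols are read off from \eqref{eq-minuscule}.

\subsection{Type \texorpdfstring{$\widetilde B_n$}{B}}\label{ssec-B}
Here $G=Sp(n)$, the minuscule coweight is $(1,0,\dots,0)$, and we may take $h=\sum_j\cos\theta_j$. At a critical point, $k$ of the angles equal $\pi$ and the others equal $0$, modulo $2\pi$. The form $B$ is nondegenerate and the centralizer is $Sp(k)\times Sp(n-k)$. Thus
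\[
\dim\fz=2k^2+2(n-k)^2+n\ge2\lceil n^2/2\rceil+n=2\beta,
\]
with equality for $k=\lfloor n/2\rfloor$. Lemma \ref{lem-hess}(2) gives \eqref{eq-goal}.

\subsection{Type \texorpdfstring{$\widetilde C_n$}{C}}\label{ssec-C}
Here $G=\operatorname{Spin}(2n+1)$, the minuscule coweight is $(\frac12,\dots,\frac12)$, and we may take $h=\prod_j\cos(\theta_j/2)$. Let $k$ be the number of factors that vanish at a given point of $T$. If $k=1$, the point is not critical. If $k=0$, it is critical only when all $\theta_j\in2\pi\Z$, that is, when it is central. There $B$ is nondegenerate and $\dim\fz=n(2n+1)\ge10$.

Using an invariant cutoff, we may therefore assume that the class function $a$ vanishes near the centre. We apply Weyl's integration formula and localize on $T$ near a point with $k\ge2$. Say that the first $k$ factors vanish. Then $x_j=\cos(\theta_j/2)$, $j\le k$, together with $\theta_{k+1},\dots,\theta_n$, are local coordinates. Since $\cos\theta_i-\cos\theta_j=2(x_i^2-x_j^2)$, the Weyl density is a smooth multiple of
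\[
\prod_{i<j\le k}(x_i^2-x_j^2)^2=\sum_{\pi,\pi'}\pm\prod_{j\le k}x_j^{2e_j},\qquad e_j=\pi(j)+\pi'(j),
\]
where $\pi$ and $\pi'$ run over the bijections from $\{1,\dots,k\}$ to $\{0,\dots,k-1\}$.

Fix one term and relabel so that $e_1\le\dots\le e_k$. Then $e_1+e_2\ge2$, and $e_1+e_2+e_3\ge6$ if $k\ge3$. Hence $e_2\ge1$, and $e_j\ge2$ for $j\ge3$. The phase has the form $F(h)=F(0)+x_2\cdots x_k\Psi$, with $\Psi$ smooth and $\partial_{x_1}\Psi\ne0$. Integrating by parts four times in $x_1$, we bound the term by a constant times
\begin{align*}
\norm a_{C^4}\int_{[-1,1]^{k-1}}\frac{x_2^2\prod_{j\ge3}x_j^4}{(1+|tx_2\cdots x_k|)^4}\dd x_2\cdots\dd x_k
&\lesssim\norm a_{C^4}\,|t|^{-3}\prod_{j=3}^k\int_{-1}^1|x_j|\dd x_j .
\end{align*}
This proves \eqref{eq-goal} with $\beta=3$.

\subsection{Type \texorpdfstring{$\widetilde D_n$}{D}}\label{ssec-D}
Here $G=\operatorname{Spin}(2n)$ and all $q_\alpha$ equal $q$. The minuscule coweights are $(1,0,\dots,0)$ and $(\frac12,\dots,\frac12,\pm\frac12)$. The adjacency operator has symbol
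\[
q^{n-1}\sum_j2\cos\theta_j+q^{n(n-1)/4}\prod_j2\cos\frac{\theta_j}2 .
\]
With $y_j=\cos(\theta_j/2)$, we may therefore take
\[
h=\sum_jy_j^2+2\kappa\prod_jy_j,\qquad\kappa=2^{n-3}q^{(n-1)(n-4)/4}\ge2 .
\]
Relabel so that $|y_j|<1$ exactly for $j\le k$. The point is critical if and only if
\[
y_j+\kappa\prod_{l\ne j}y_l=0,\qquad j\le k .
\]
If one of $y_1,\dots,y_k$ vanishes, then $k\ge2$ and all of them vanish. If $k\ge1$ and none vanishes, then $y_1^2=\dots=y_k^2=-\kappa\prod_ly_l=:c^2$ with $0<c<1$. This gives $\kappa c^{k-2}=1$, so that $k\ge3$. There are thus three kinds of critical points:
\begin{enumerate}
\item[(i)] $k=0$;
\item[(ii)] $k\ge2$ and $y_1=\dots=y_k=0$;
\item[(iii)] $k\ge3$, $|y_1|=\dots=|y_k|=c=\kappa^{-1/(k-2)}$ and $\prod_ly_l<0$.
\end{enumerate}

We use the coordinates $y_1,\dots,y_k,\theta_{k+1},\dots,\theta_n$. In them the Hessian is block diagonal. The block of the last $n-k$ variables is $-\frac12(1+\kappa\prod_ly_l)I$, and $1+\kappa\prod_ly_l$ equals $1\pm\kappa$, $1$ and $1-c^2$ in the three cases. In case (ii) the first block is $2I$ for $k\ge3$, and it has eigenvalues $2\pm2\kappa$ for $k=2$. In case (iii) its diagonal entries are $2$ and its other entries are $-2\operatorname{sgn}(y_iy_j)$, so its eigenvalues are $4$ and $4-2k$. Hence $B$ is always nondegenerate.

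The roots of $G$ are $\pm\theta_i\pm\theta_j$. Counting those that lie in $2\pi\Z$, we find that $\dim\fz$ equals
\[
d_k=k^2+(n-k)(2n-2k-1)
\]
in cases (i) and (iii), and $d_k+k(k-1)$ in case (ii). Now
\[
d_k=\frac{n(2n-1)}3+3\Bigl(n-k-\frac{2n+1}6\Bigr)^2-\frac1{12},
\]
and the distance from $(2n+1)/6$ to $\Z$ is $\frac16$ or $\frac12$. So the minimum of the integers $d_k$ is $\lceil n(2n-1)/3\rceil=2\beta$. It is attained at $k=n-\lfloor(n+1)/3\rfloor$, which is at least $3$. Lemma \ref{lem-hess}(2) gives \eqref{eq-goal}.

Together with Proposition \ref{prop-A} and Lemma \ref{lem-reduction}, this proves the upper bounds in Theorem \ref{thm-main}.

\subsection{Arbitrary type and coefficients}
For a general nearest-neighbour operator we do not classify the critical points. We pass instead to coordinates in which $h$ is linear. This change of variables is familiar from the theory of generalized Chebyshev polynomials \cite{HW88}.

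\begin{proof}[Proof of Theorem \ref{thm-all} and Corollary \ref{cor-str}]
By \eqref{eq-symbol} and \cite[Ch.~VI, \S3.4]{B02}, the symbols of $S_{\lambda_1},\dots,S_{\lambda_n}$ freely generate the algebra of invariant polynomials. Complex conjugation permutes them. Taking real and imaginary parts and making an affine change, we obtain real free generators $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_1=h$. For an invariant polynomial $Q$, let $\widetilde Q$ be the polynomial with $Q=\widetilde Q\circ\xi$.

The Jacobian of $\theta\mapsto\xi(\exp\theta)$ is a nonzero anti-invariant trigonometric polynomial whose weights are dominated by $\lambda_1+\dots+\lambda_n$. It is therefore a constant multiple of the Weyl denominator $\delta$, see \cite[Ch.~VI, \S3.3]{B02}. Write $|\delta|^2=\mathcal D\circ\xi$ with a polynomial $\mathcal D$. Since $G$ is simply connected and characters separate conjugacy classes, $\xi\circ\exp$ is injective on an open alcove. Its image $\Omega$ is bounded and open, with $\mathcal D>0$ in $\Omega$ and $\mathcal D=0$ on $\partial\Omega$. Weyl's integration formula gives
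\[
I\bigl(t,\overline{Q_\lambda}/\varpi\bigr)=C\int_\Omega e^{itF(\xi_1)}A(\xi)\,\mathcal D(\xi)^{1/2}\dd\xi,\qquad A=\overline{\widetilde Q_\lambda}\big/\widetilde\varpi .
\]
By Lemma \ref{lem-markov}, $\norm A_{C^2(\overline\Omega)}\lesssim(1+|\lambda|)^M$ for some $M$.

Fix $\xi'=(\xi_2,\dots,\xi_n)$ and put $d(s)=\mathcal D(s,\xi')$. The corresponding slice of $\Omega$ is a union of at most $\deg\mathcal D$ intervals, and $d$ vanishes at their endpoints. Let $J$ be one of them, and let $\varrho(s)$ be the distance from $s\in J$ to the set of complex zeros of $d$. Then $\varrho\lesssim1$. Since $\mathcal D$ is Lipschitz on bounded subsets of $\C^n$, we have $d\lesssim\varrho$. Logarithmic differentiation now gives
\[
\bigl|(d^{1/2})^{(j)}\bigr|\lesssim d^{1/2}\varrho^{-j}\lesssim\varrho^{1/2-j},\qquad j=0,1,2,
\]
uniformly in $\xi'$.

Let $|t|\ge1$. Choose $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$, and set
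\[
\eta(s)=\prod_\zeta\bigl(1-\psi(t(s-\operatorname{Re}\zeta))\bigr),
\]
where $\zeta$ runs over the zeros of $d$ with $|\operatorname{Im}\zeta|\le|t|^{-1}$. The support of $1-\eta$ has measure $O(|t|^{-1})$, and $\varrho\le3|t|^{-1}$ on it. This part of the integral over $J$ is $O(|t|^{-3/2}\norm A_\infty)$.

On the support of $\eta$ we have $\varrho\ge|t|^{-1}$ and $|\eta^{(j)}|\lesssim\varrho^{-j}$, and $\eta$ vanishes near the endpoints of $J$. Since $F'\ne0$, two integrations by parts bound the remaining part by a constant times
\[
|t|^{-2}\norm A_{C^2}\int_{J\cap\{\varrho\ge1/|t|\}}\varrho^{-3/2}\dd s\lesssim|t|^{-3/2}\norm A_{C^2}.
\]
Integrating in $\xi'$ and using \eqref{eq-rep}, we obtain \eqref{eq-kernel} with $\beta=3/2$. The case $|t|\le1$ is trivial. Lemma \ref{lem-reduction} gives \eqref{eq-disp} and Corollary \ref{cor-str}.
\end{proof}

\section{Sharpness}\label{sec-sharp}
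Different critical points might cancel in a given value $K_t(\lambda)$. The following lemma shows that they cannot cancel for all $\lambda$ at once.

\begin{lemma}\label{lem-lower}
Suppose that \eqref{eq-goal} holds and that $h$ has a Morse--Bott point of codimension $2\beta$. Then there are a finite set $\mathcal F\subset P^+$ and $c>0$ such that
\[
\max_{\lambda\in\mathcal F}|K_t(\lambda)|\ge c|t|^{-\beta}
\]
for all sufficiently large $|t|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-osc}(c), there are a smooth function $a$ and $c_0>0$ with $|I(t,a)|\ge2c_0|t|^{-\beta}$ for large $|t|$. Averaging $a$ over conjugation does not change $I(t,a)$, so we may assume that $a$ is a class function.

Invariant polynomials are dense in the smooth class functions for the $C^k$ norm, and the $Q_\lambda$ span the invariant polynomials. Hence there is a finite sum $a_1=\sum_{\lambda\in\mathcal F}b_\lambda\overline{Q_\lambda}/\varpi$ so close to $a$ that \eqref{eq-goal} gives $|I(t,a-a_1)|\le c_0|t|^{-\beta}$ for $|t|\ge1$. By \eqref{eq-rep}, for large $|t|$,
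\[
c_0|t|^{-\beta}\le|I(t,a_1)|\le\sum_{\lambda\in\mathcal F}|b_\lambda|\,\chi(\lambda)^{1/2}|K_t(\lambda)| .\qedhere
\]
\end{proof}

Every norm in \eqref{eq-disp} is at least $\sup_\lambda|K_t(\lambda)|$. To finish the proof of Theorem \ref{thm-main}, it remains to find a Morse--Bott point of codimension $2\beta$ in each type.

\subsection{Type \texorpdfstring{$\widetilde A_n$}{A}}
We keep the notation of Section \ref{sec-A} and put $p=\lceil N/2\rceil$. Let $Y\in\cT_p$ be the difference between $\sin(ps/2)$ and its orthogonal projection onto $\cT_{p-2}$ in $L^2((-\pi,\pi),\omega\dd s)$. Then $Y\ne0$, and $Y$ is odd because $\omega$ is even. By Lemma \ref{lem-sign} applied to $Y\omega$, the function $Y$ has exactly $p$ zeros modulo $2\pi$, all simple. Call them $a_1=0,a_2,\dots,a_p$. They form a set that is symmetric under $s\mapsto-s$, so $2\sum_ba_b\in2\pi\Z$.

Let $g$ have each $e^{ia_b}$ as a double eigenvalue, except that $e^{ia_1}=1$ is simple when $N$ is odd. Then $g\in SU(N)$. For both parities of $N$, the function $E\vartheta$ is a multiple of $Y\omega$. Thus $\Lambda(E\,\cT_{p-2})=0$, and $g$ is critical by Proposition \ref{prop-crit}.

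This point belongs to one of the first two cases in the proof of Proposition \ref{prop-A}, so $B$ is nondegenerate. Finally, $\dim\fz$ equals $2N-1$ for even $N$ and $2N-2$ for odd $N$. By Lemma \ref{lem-hess}(2), $g$ is the required point.

\subsection{Types \texorpdfstring{$\widetilde B_n$ and $\widetilde D_n$}{B and D}}
In Section \ref{ssec-B} take $k=\lfloor n/2\rfloor$. In Section \ref{ssec-D} take $k=n-\lfloor(n+1)/3\rfloor$ and the point of kind (iii) with $y=(-c,c,\dots,c,1,\dots,1)$. In both cases $B$ is nondegenerate and $\dim\fz=2\beta$, so Lemma \ref{lem-hess}(2) applies.

\subsection{Type \texorpdfstring{$\widetilde C_n$}{C}}
Take $\theta=(\pi,\pi,\theta_3,\dots,\theta_n)$ with distinct $\theta_3,\dots,\theta_n\in(0,\pi)$. Then $\fz=\mathfrak{so}(4)\oplus\R^{n-2}$, and
\[
\varphi_g(H,v)=\varphi(H)\prod_{j\ge3}\cos\frac{\theta_j+v_j}2 .
\]
Here $\varphi$ is a smooth invariant function on $\mathfrak{so}(4)$ whose restriction to the Cartan subalgebra is $\sin(v_1/2)\sin(v_2/2)$. So $\varphi(0)=0$, and $0$ is a nondegenerate critical point of $\varphi$. The second factor does not vanish near $v=0$. The critical set of $\varphi_g$ is therefore locally $\{H=0\}$, and $g$ is a Morse--Bott point of codimension $6=2\beta$. This completes the proof of Theorem \ref{thm-main}.

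\section{Appendix}\label{sec-app}

\subsection{Spherical analysis on buildings}\label{ssec-setting}
The facts in this paragraph are due to Macdonald \cite{M71} and Parkinson \cite{P06a,P06b}, and they are summarized in \cite[Section 1]{ART23}. As in these works, a building of type $\widetilde A_1$ or $\widetilde C_n$ is of reduced type when the parameters at the two end nodes agree. For a subgroup $W'\subset W$, let $W'(q^{-1})=\sum_{w\in W'}q_w^{-1}$, where $q_w$ is the product of the parameters along a reduced expression of $w$. Let $W_\lambda$ be the stabilizer of $\lambda$. Then $N_\lambda=\chi(\lambda)W(q^{-1})/W_\lambda(q^{-1})$. Define
\begin{equation}\label{eq-Q}
\mathbf c(u)=\prod_{\alpha\in R^+}\frac{1-q_\alpha^{-1}u^{-\alpha^\vee}}{1-u^{-\alpha^\vee}},\qquad
Q_\lambda(u)=\sum_{w\in W}\mathbf c(wu)\,(wu)^\lambda .
\end{equation}
The operators $S_\lambda$ generate a commutative $C^*$-algebra on $\ell^2(V)$. The Gelfand transform $A\mapsto\widehat A$, which we call the symbol, identifies it with $C(T)^W$, and
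\begin{equation}\label{eq-symbol}
\widehat{S_\lambda}=\frac{\chi(\lambda)^{1/2}}{W_\lambda(q^{-1})}\,Q_\lambda
=\chi(\lambda)^{1/2}\Bigl(m_\lambda+\sum_{\mu\prec\lambda}c_{\lambda\mu}m_\mu\Bigr),\qquad
m_\lambda(u)=\sum_{\nu\in W\lambda}u^\nu ,
\end{equation}
where $\mu$ runs over $P^+$. For $A$ in this algebra and $y\in V_\lambda(x)$, the inversion formula reads
\[
(A\delta_y)(x)=\frac{\chi(\lambda)^{-1/2}}{|W|}\int_T\widehat A(u)\,\overline{Q_\lambda(u)}\,\frac{\mathrm du}{|\mathbf c(u)|^2},
\]
with the normalized Haar measure $\mathrm du$.

We need three consequences. First, a minuscule $\lambda$ has no dominant coweight below it, so
\begin{equation}\label{eq-minuscule}
\widehat{S_\lambda}=\chi(\lambda)^{1/2}m_\lambda .
\end{equation}
Second, $|\mathbf c|^{-2}=|\delta|^2/\varpi$, where $\delta$ is the Weyl denominator of $G$ and
\[
\varpi(u)=\prod_{\alpha\in R^+}\bigl|1-q_\alpha^{-1}u^{\alpha^\vee}\bigr|^2>0 .
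\]
By Weyl's integration formula,
\begin{equation}\label{eq-inversion}
(A\delta_y)(x)=\chi(\lambda)^{-1/2}\int_G\widehat A\;\overline{Q_\lambda}\,\varpi^{-1}\dd g .
\end{equation}
Third, expand the numerator of $\mathbf c$ and use Weyl's character formula. This writes $Q_\lambda$ as a combination of at most $2^{|R^+|}$ irreducible characters, with bounded coefficients and with highest weights of size $O(1+|\lambda|)$. By the dimension formula,
\begin{equation}\label{eq-Qbound}
\norm{Q_\lambda}_{C^k(G)}\lesssim_k(1+|\lambda|)^{|R^+|+k}.
\end{equation}
For the same reason, the Fourier coefficients of $Q_\lambda$ on $T$ have absolute sum $O((1+|\lambda|)^{|R^+|})$ and are supported in a ball of radius $O(1+|\lambda|)$.

\subsection{Oscillatory integrals}

\begin{lemma}\label{lem-osc}
Let $\varphi$ be real and smooth near $0\in\R^d$, with $\nabla\varphi(0)=0$ and Hessian of rank $\rho$ at $0$. Put $J(t)=\int e^{it\varphi}a\dd x$, where $a$ is smooth and supported close enough to $0$. Then the following hold for $|t|\ge1$ and some $k=k(d)$.
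\begin{itemize}
\item[(a)] $|J(t)|\lesssim|t|^{-\rho/2}\norm a_{C^k}$.
\item[(b)] If the cubic Taylor term of $\varphi$, restricted to the kernel of the Hessian, has no critical point other than $0$, then $|J(t)|\lesssim|t|^{-\rho/2-(d-\rho)/3}\norm a_{C^k}$.
\item[(c)] If the critical set is a submanifold of codimension $\rho$ near $0$, and if $a\ge0$ and $a(0)>0$, then $|t|^{\rho/2}|J(t)|$ has a positive limit as $|t|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose linear coordinates $x=(x',x'')$ in which the kernel is $\{x'=0\}$. The equation $\nabla_{x'}\varphi=0$ has a solution $x'=X(x'')=O(|x''|^2)$. Put $f(x'')=\varphi(X(x''),x'')$. The Morse lemma with parameters and stationary phase \cite[Section 7.7]{H90} give
\[
J(t)=|t|^{-\rho/2}\int e^{itf(x'')}a_t(x'')\dd x'' ,
\]
where $a_t$ has small support and its derivatives are bounded, uniformly in $t$, by finitely many derivatives of $a$. This proves (a).

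In (c), $f$ is constant. As $t\to\pm\infty$, the amplitude $a_t$ converges to a unimodular constant times a positive function times $a(X(x''),x'')$, and the claim follows.

In (b), $f-f(0)$ equals the restricted cubic term plus $O(|x''|^4)$, so $|\nabla f|\gtrsim|x''|^2$. After rescaling and integration by parts, the shell $|x''|\sim2^{-j}$ contributes at most a constant times
\[
2^{-j(d-\rho)}\min\{1,(2^{-3j}|t|)^{-d}\}\norm a_{C^k}.
\]
If $\rho<d$, the sum over $j$ is $O(|t|^{-(d-\rho)/3}\norm a_{C^k})$. If $\rho=d$, then (b) is the same as (a).
\end{proof}

\subsection{A Markov type inequality}
Let $\xi$ and $\Omega$ be as in the proof of Theorem \ref{thm-all}.

\begin{lemma}\label{lem-markov}
Let $Q=\sum_{|\mu|\le m}b_\mu u^\mu$ be an invariant polynomial, where $m\ge1$. Then
\[
\|\widetilde Q\|_{C^2(\overline\Omega)}\lesssim m^{2|W|}\sum_\mu|b_\mu| .
\]
\end{lemma}

\begin{proof}
The map $\xi$ extends to $T_\C=\operatorname{Hom}(P,\C^*)$. The extension is onto $\C^n$, because $\C[P]$ is integral over $\C[P]^W=\C[\xi]$.

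Let $u_0\in T$ and $u\in T_\C$ satisfy $|\xi(u)-\xi(u_0)|\le\varepsilon\le1$. For each $i$, the coefficients of the monic polynomial $\prod_{w\in W}(z-u^{w\lambda_i})$ are polynomials in $\xi(u)$. They therefore differ by $O(\varepsilon)$ from the coefficients for $u_0$. It follows that the root $u^{\lambda_i}$ is bounded and that
\[
\prod_{w\in W}\bigl|u^{\lambda_i}-u_0^{w\lambda_i}\bigr|\lesssim\varepsilon .
\]
Since $|u_0^{w\lambda_i}|=1$, we get $|u^{\lambda_i}|=1+O(\varepsilon^{1/|W|})$.

Take $\varepsilon=(c/m)^{|W|}$ with a small constant $c>0$. Then $|u^\mu|\lesssim1$ for $|\mu|\le m$. So $|\widetilde Q|\lesssim\sum_\mu|b_\mu|$ on the complex $\varepsilon$-neighbourhood of $\overline\Omega=\xi(T)$, and Cauchy's estimates finish the proof.
\end{proof}

\end{document}
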